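\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[2]

\newcommand\MN{\mathbf N}
\newcommand\ML{\mathbf L}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\MR{\mathbf R}
\newcommand\MC{\mathbf C}
\newcommand\MK{\mathbf K}
\newcommand\MRL{\MR_\ML}
\newcommand\MCL{\MC_\ML}
\newcommand\sM{\mathfrak M}
\newcommand\TT{\mathsf{T_2}}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\idz{\mathsf{I\Delta_0}}
\newcommand\idw{\mathsf{I\Delta_0+\Omega_1}}
\newcommand\ep{\varepsilon}
\newcommand\fii{\varphi}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\dlh[1]{\lVert#1\rVert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\leg[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand\cle{\preccurlyeq}
\let\Re\relax
\DeclareMathOperator\Re{Re}
\DeclareMathOperator\li{li}
\renewcommand\theenumi{(\roman{enumi})}
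\renewcommand\labelenumi{\theenumi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Quadratic reciprocity and the prime number theorem\\in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Buss's bounded arithmetic $\TT$, and therefore $\idw$, proves the law of quadratic reciprocity with both
supplements, and the prime number theorem with relative error $O((\log x)^{-A})$ for every constant~$A$. The proofs
combine the exponential and logarithm available in $\vtc$ with a calculus of exponentially long sums, which we derive
from the weak pigeonhole principle.
\end{abstract}

\section{Introduction}

Buss's theory $\TT$~\cite{buss}, a conservative extension of $\idw$, formalizes reasoning with concepts from the
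polynomial-time hierarchy. It has induction for all bounded formulas, but it does not prove that exponentiation is
total. Thus a number~$x$ may exist while $x!$ does not, and there is no known way of assigning an exact cardinality to
a definable set of numbers below~$x$. Textbook number theory uses long products and exact counting all the time, and it
is a basic problem about $\TT$ to find out which of the classical theorems survive without them.

Most positive results come from the weak pigeonhole principle. Paris, Wilkie, and Woods~\cite{pww} proved it in $\idw$
and deduced that there are unboundedly many primes, building on Woods's~\cite{woods} derivation of Sylvester's theorem
from the full pigeonhole principle by means of approximate logarithms. Berarducci and Intrigila~\cite{bi} used the weak
principle to obtain the multiplicativity of the Legendre symbol and the four-square theorem, but they needed an
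additional counting axiom for the two-square theorem. Quadratic reciprocity has been a test case ever since. D'Aquino
and Macintyre~\cite{dm} developed the theory of quadratic forms in $\idw$ with Gauss's second proof in view. The law
itself was proved by Cornaros~\cite{corn} in an extension of $\idz$ capable of exact counting, and by
Je\v r\'abek~\cite{ej:abel} from counting principles modulo~$2$, which are not known to be provable in~$\TT$. The prime
number theorem was formalized by Cornaros and Dimitracopoulos~\cite{cd} in $\idz$ with total exponentiation. To the
best of our knowledge, neither theorem, nor even the first supplementary law, has been proved in bounded arithmetic
without extra axioms.

On the analytic side, Je\v r\'abek~\cite{ej:anal} constructed the complex exponential and logarithm on the completion
of any model of $\vtc$, a weak fragment of~$\TT$. He asked how much analysis can be built on this basis, and named the
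zeta function among the functions to be considered. We show that in~$\TT$, his construction and the weak pigeonhole
principle support enough analytic number theory to settle both problems above:
\begin{itemize}
\item $\TT$ proves quadratic reciprocity, both supplementary laws, and Hilbert's product formula over the rationals
(Theorem~\ref{thm:qr}). Hence it proves the two-square theorem for primes.
\item For every constant~$A$, $\TT$ proves that the number of primes up to~$x$ is
\[\frac x{\log x}+\frac{1!\,x}{(\log x)^2}+\dots+\frac{(A-1)!\,x}{(\log x)^A}+O\Bigl(\frac x{(\log x)^{A+1}}\Bigr)\]
(Theorem~\ref{thm:pnt}). Hence it proves that there is a prime between $x$ and $x+x/(\log x)^A$ for all large~$x$.
\end{itemize}
These statements concern all numbers, not just logarithmically small ones. The number of primes is expressed by
approximate counting, with an error that is absorbed by the error term. The first result cannot be brought down to
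$\vtc$, or even to $\mathsf{S^1_2}$, unless Blum integers can be factored in polynomial time (Remark~\ref{rem:s12}).

We argue model-theoretically, as in~\cite{ej:anal}. A model of~$\TT$ can estimate the size of a definable set with
relative error $1/n$ for any logarithmic number~$n$; this is due to Je\v r\'abek~\cite{ej:hash}, and we include a short
proof in the form we need. Letting $n$ tend to infinity, we obtain a field in which exponentially long sums have
\emph{exact} values and obey the usual rules. In particular, the zeta function makes sense to the right of the line
$\Re s=1$. The prime number theorem then follows by a classical method that never leaves this half-plane: Mertens's
inequality and estimates of high derivatives of $\zeta'/\zeta$ (cf.~\cite[\S2.4]{ik}).

The common proofs of quadratic reciprocity depend on the parity of an exponentially large set, or on Euler's criterion,
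and approximate counting says nothing about either. We turn instead to Gauss's first proof~\cite{gauss}, in the form
given to it by Tate (see~\cite[\S11]{milnor}). Its only step that is not an induction on small numbers is the lemma that
a prime $p\equiv1\pmod8$ is a nonresidue modulo some smaller odd prime. Gauss proves it by comparing two products of
about $\sqrt p$ factors, whose logarithms may be too close to be told apart by approximate counting. The key
observation is that with about $p/2$ factors, the logarithms differ by a fraction $\Omega(1/\log p)$ of their size,
which is a gap that we can detect.

The paper is organized as follows. Section~\ref{sec:prelim} reviews $\TT$ and the analytic functions on its models.
Section~\ref{sec:sums} constructs long sums. Quadratic reciprocity is proved in Section~\ref{sec:qr}, and the prime
number theorem in Section~\ref{sec:pnt}; these two sections are independent of each other. Section~\ref{sec:concl}
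lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{buss,hp,kra} for background on~$\TT$, whose language we extend with symbols for polynomial-time
functions. We fix a model $\sM\vDash\TT$ throughout. Its natural numbers, integers, and fractions are denoted $\MN$,
$\MZ$, and~$\MQ$. The binary length of~$x$ is $\dlh x$, and $\ML=\{\dlh x:x\in\MN\}$ is the cut of \emph{logarithmic}
numbers. It is closed under $+$ and~$\cdot$, and $a^n$ exists for all $a\in\MN$ and $n\in\ML$. We write
$[a]=\{0,\dots,a-1\}$. Constants implied by the $O$~notation are standard, and depend only on standard parameters.

\emph{Definable} means definable by a bounded formula with parameters. A \emph{set} is a definable subset of
some~$[a]$; tuples and sequences are coded by numbers as usual. Induction and minimization hold for definable
properties. If $n\in\ML$, then every definable sequence of length~$n$ is coded, its sum and product exist, a definable
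operation on a set can be iterated $n$ times, and $X^n$ is a set for any set~$X$. B\'ezout's lemma and unique
factorization hold; in particular, the prime powers dividing~$m$ can be definably listed in a sequence of length at
most~$\dlh m$. True bounded sentences hold in~$\sM$.

\begin{Thm}[Paris, Wilkie, and Woods~\cite{pww}]\label{thm:wphp}
If $a>0$, there is no definable injection $[2a]\to[a]$.\qed
\end{Thm}

Under the usual identification of one-sorted and two-sorted structures, $\sM$ is a model of $\vtc$.
Following~\cite{ej:anal}, let $\MR$ be the completion of the ordered field~$\MQ$, which is real-closed, and let
$\MC=\MR(i)$. The subrings $\MRL$ and $\MCL$ consist of the elements whose absolute value is bounded by an element
of~$\ML$.

\begin{Thm}[Je\v r\'abek~{\cite[\S3]{ej:anal}}]\label{thm:exp}
There are a constant $3.1<\pi<3.2$, a group homomorphism $\exp\colon\p{\MRL+i\MR,+}\to\p{\MC_{\ne0},\cdot}$ with kernel
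$2\pi i\MZ$, and a function $\log$ on $\MC_{\ne0}$ with the following properties.
\begin{enumerate}
\item $\exp$ maps $\MRL+i(-\pi,\pi]$ bijectively onto $\MC_{\ne0}$, with inverse $\log$, and it maps $\MRL$ increasingly
onto $\MR_{>0}$. It commutes with conjugation, and $\abs{\exp z}=\exp\Re z$.
\item\label{it:taylor} $\exp u\ge1+u$ for $u\in\MRL$. Moreover, $\abs{\exp z-1-z}\le\abs z^2$ if $\abs z\le\frac32$, and
$\abs{\log(1+z)-z}\le\abs z^2$ if $\abs z\le\frac12$.
\item On Gaussian rationals, both functions can be approximated within $2^{-n}$ by $\mathrm{TC}^0$ functions, given
$n\in\ML$ in unary, and for $\exp$, a unary upper bound on the real part.\qed
\end{enumerate}
\end{Thm}

We write $e^z=\exp z$, and $v^z=\exp(z\log v)$ for $v>0$, $z\in\MCL$. By \ref{it:taylor},
$(\log v)^k\le(k/\eta)^kv^\eta$ for $v\ge1$, $0<\eta\le1$, and standard $k\ge1$. We also have
\begin{equation}\label{eq:chord}
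\abs{e^{i\theta}-1}\ge\theta/7\qquad(0\le\theta\le\pi).
\end{equation}
Indeed, this is clear if $z=e^{i\theta}-1$ has $\abs z>\frac12$, and otherwise $\theta=\abs{\log(1+z)}\le\frac32\abs z$.

\begin{Def}
A function $f\colon D\to\MC$ on a set~$D$ is \emph{approximable} if for every $\ep\in\MQ_{>0}$, there is a definable
$g\colon D\to\MQ(i)$ such that $\abs{f-g}\le\ep$ on~$D$.
\end{Def}

Approximable functions are bounded. They are closed under $+$, $\cdot$, conjugation, absolute value, definable
substitutions and case distinctions, and $\max$ and $\min$ of real functions. By Theorem~\ref{thm:exp}, $\exp f$ is
approximable if $\abs{\Re f}$ is bounded by an element of~$\ML$, and $\log f$ and $1/f$ are approximable if $f$ is real
and has a positive lower bound. If $f$ is approximable on $D\times[n]$, $n\in\ML$, the \emph{short sum}
$\sum_{j<n}f(d,j)$ is defined as the limit of the sums of its rational approximations. It is an approximable function
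of~$d$. Short sums inherit from~$\MQ(i)$ linearity, monotonicity, telescoping, and invariance under rearrangement.

A function on an interval $[a,b]\subseteq\MR$ is \emph{elementary} if it is given by a standard expression built from
the variable and constants from~$\MC$ by $+$, $\cdot$, $\exp$, $\log$, and reciprocals, subject to the restrictions just
mentioned. Its derivative is defined by the usual formal rules.

\begin{Lem}\label{lem:mvt}
Let $\fii$ be elementary on $[a,b]$. If $\Re\fii'\le B$ on $[a,b]$, then $\Re(\fii(b)-\fii(a))\le B(b-a)$. Consequently,
if $\abs{\fii'}\le B$, then $\abs{\fii(b)-\fii(a)}\le B(b-a)$.
\end{Lem}
\begin{proof}
By Theorem~\ref{thm:exp}~\ref{it:taylor} and induction on the expression, there is $C\in\MN$ such that
$\abs{\fii(v+h)-\fii(v)-h\fii'(v)}\le Ch^2$ whenever $v,v+h\in[a,b]$ and $h$ is small enough. Let $N\in\MN$ be large,
and $h=(b-a)/N$. Let $g$ be a definable rational function within $N^{-2}$ of $j\mapsto\Re\fii(a+jh)$ on $[N+1]$, and
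choose a rational~$q$ between $Bh+Ch^2+2N^{-2}$ and $Bh+Ch^2+3N^{-2}$. Then $g(j+1)\le g(j)+q$ for $j<N$, hence
$g(N)\le g(0)+Nq$ by induction. Now let $N\to\infty$. For the second claim, multiply $\fii$ by a suitable constant of
absolute value~$1$.
\end{proof}

\section{Long sums}\label{sec:sums}

In this section, we give a meaning to sums indexed by arbitrary sets. We state the outcome first, as the construction
will hardly be needed afterwards.

The elements $u\in\MR$ such that $\abs u\le1/n$ for all $n\in\ML_{>0}$ form the maximal ideal of the convex
subring~$\MRL$. The residue field is real-closed, and so is its completion, which we denote~$\MK$. The numbers $1/n$,
$n\in\ML_{>0}$, are coinitial in $\MK_{>0}$. We use the same notation for an element of $\MCL$ and its image
in~$\MK(i)$; a statement involving a long sum is always to be read in~$\MK(i)$. A sequence of elements of $\MK(i)$ of
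logarithmic length is \emph{tame} if for every $n\in\ML_{>0}$, it is within $1/n$ of a coded sequence of Gaussian
rationals. Tame sequences are closed under $+$, $\cdot$, conjugation, and absolute value.

\begin{Thm}\label{thm:sums}
On every set~$D$, there is a class of approximable functions, called \emph{summable}, each of which is assigned a value
$\sum_{d\in D}f(d)\in\MK(i)$, so that the following hold.
\begin{enumerate}
\item\label{s:lin} Summable functions form a $\MCL$-module, on which $\sum$ is linear. An approximable $f$ is summable
iff $\abs f\le h$ for some summable~$h$. We have $\sum f\ge0$ if $f\ge0$, and $\abs{\sum f}\le\sum\abs f$.
\item\label{s:const} $\sum_{d<a}c=ac$ whenever $ac\in\MCL$.
\item\label{s:bij} Summability and sums are preserved by definable bijections of the domain, and by adding or removing a
set on which the function vanishes.
\item\label{s:prod} If $f$ and $f'$ are summable on $D$ and $D'$, then $f(d)f'(d')$ is summable on $D\times D'$, with
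sum $\sum f\cdot\sum f'$.
\item\label{s:short} If $n\in\ML$, $f$ is approximable on $D\times[n]$, and $\sum_{j<n}\abs{f(d,j)}$ is summable on~$D$,
then $f$ is summable, with sum $\sum_{d\in D}\bigl(\sum_{j<n}f(d,j)\bigr)$.
\item\label{s:tele} Let $F$ be approximable on $\{a,\dots,b\}$, and $\Delta F(m)=F(m+1)-F(m)$. If $\Delta F$ is
summable, its sum over $a\le m<b$ is $F(b)-F(a)$. It is summable if $F$ is real and monotone, and
$F(b)-F(a)\in\MRL$.
\item\label{s:tame} If $J\in\ML$, $f$ is approximable on $[J]\times D$, and $\abs{f(j,d)}\le h(d)$ for a summable~$h$,
then the sequence $\sum_{d\in D}f(j,d)$, $j<J$, is tame.
\end{enumerate}
\end{Thm}

Only sums of logarithmic size have values, so we often need to normalize: an expression $\frac1x\sum f$ stands for
$\sum(f/x)$. The theorem is proved in Section~\ref{sec:constr}.

\subsection{Comparing sets}

\begin{Def}
For sets $X$ and~$Y$, we write $X\cle Y$ if there is a nonempty set~$V$ and a definable injection
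$X\times V\to Y\times V$.
\end{Def}

By multiplying the auxiliary sets~$V$, we see that $\cle$ is transitive and compatible with products and disjoint
unions~$\sqcup$. Nonempty common factors can be cancelled. For $q=a/b\in\MQ_{\ge0}$, we may therefore define $q\cle X$
as $[a]\cle[b]\times X$, and $X\cle q$ as $[b]\times X\cle[a]$; such bounds can be added and multiplied.

\begin{Lem}\label{lem:cons}
If $[a]\cle[b]$, then $a\le(1+1/n)b$ for all $n\in\ML_{>0}$.
\end{Lem}
\begin{proof}
We may assume $b>0$. Let $f\colon[a]\times V\to[b]\times V$ be injective, $v_0\in V\subseteq[B]$, and $c=n\dlh{2B}$.
Given $x_0,\dots,x_{c-1}<a$, define $(y_j,v_{j+1})=f(x_j,v_j)$ for $j<c$. The map $\vec x\mapsto(\vec y,v_c)$ is
definable, and it is injective by downward induction on~$j$. Thus $a^c<2Bb^c$ by Theorem~\ref{thm:wphp}, while
$(1+1/n)^c\ge2^{\dlh{2B}}>2B$.
\end{proof}

The next argument is known from the study of catalysis in quantum information theory~\cite{dfly}.

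\begin{Lem}\label{lem:root}
If $c\in\ML_{>0}$ and $X^c\cle Y^c$, then $X\cle Y$.
\end{Lem}
\begin{proof}
We may assume $X$ is nonempty, and then so is $U=\bigsqcup_{j<c}X^j\times Y^{c-1-j}$. Put
$W=\bigsqcup_{0<j<c}X^j\times Y^{c-j}$. Up to definable bijections, $X\times U=X^c\sqcup W$ and $Y\times U=Y^c\sqcup W$.
Hence $X\times U\cle Y\times U$, and we cancel~$U$.
\end{proof}

We now estimate sizes of sets by hashing, following Sipser~\cite{sipser} and Je\v r\'abek~\cite{ej:hash}.

\begin{Lem}\label{lem:count}
For every set~$X$ and $n\in\ML_{>0}$, there is $\#(X,n)\in\MQ_{\ge0}$ such that
\[\#(X,n)\cle X\cle(1+1/n)\,\#(X,n).\]
It is a definable function of $2^n$, a bound on~$X$, and the parameters in the definition of~$X$.
\end{Lem}
\begin{proof}
We put $\#(\varnothing,n)=0$. Let $\varnothing\ne X\subseteq[2^r]$, $r\ge1$, $c=64n^2r$, and $m=cr$. We view $Y=X^c$ as
a subset of $\mathbb F_2^m$. Call $t\le m$ \emph{good} if there are $t\times m$ matrices $A_0,\dots,A_{m-1}$ over
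$\mathbb F_2$ such that
\[\forall y\in Y\:\exists j<m\:\forall y'\in Y\:(y'\ne y\to A_jy'\ne A_jy).\]
Identity matrices show that $m$ is good; let $t$ be the least good number. Mapping $y$ to $(j,A_jy)$ for the least
suitable~$j$ shows $Y\cle m2^t$.

We claim that $2^{t-2}\cle Y$. This is trivial if $t=0$. Otherwise, $t'=t-1$ is not good. Thus for every tuple $\vec A$
of $m$ matrices of size $t'\times m$, there is a least tuple $(y,y_0,\dots,y_{m-1})\in Y^{m+1}$ such that $y_j\ne y$ and
$A_j(y_j-y)=0$ for all~$j$. The column of $A_j$ at the first position where $y_j$ differs from~$y$ can be recovered from
$y$, $y_j$, and the other columns. Deleting these columns gives a definable injection
\[[2^{m^2t'}]\to Y^{m+1}\times[2^{m(m-1)t'}].\]
Hence $[2^{t'}]^m\cle Y^{m+1}\cle(Y\times[2])^m$, as $Y\subseteq[2]^m$. The claim follows by Lemma~\ref{lem:root}.

Let $q=\#(X,n)$ be the largest integer multiple of $1/8n$ such that $q^c\le2^{t-2}$. Then $q\ge\frac12$, hence
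$(q(1+1/4n))^c>2^{t-2}$. Since $(1+1/2n)^c\ge c^2/16n^2=4m$, we obtain $(q(1+1/n))^c\ge m2^t$. Thus
$q^c\cle X^c\cle(q(1+1/n))^c$, and we apply Lemma~\ref{lem:root} again.
\end{proof}

In the standard model, $\cle$ is just comparison of cardinalities, so $\#(X,n)$ is the number of elements of~$X$ up to
a factor $1+1/n$. In general, Lemmas \ref{lem:cons} and~\ref{lem:count} give at once:

\begin{Cor}\label{cor:count}
If $X\cle Y$, then $\#(X,n)\le(1+O(1/n'))\,\#(Y,n')$. The identities
\[\#([a],n)=a,\qquad\#(X\sqcup Y,n)=\#(X,n)+\#(Y,n),\qquad\#(X\times Y,n)=\#(X,n)\,\#(Y,n)\]
hold up to factors $1+O(1/n)$.\qed
\end{Cor}

\subsection{Construction of sums}\label{sec:constr}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
For a definable $g\colon D\to\MN$, let $\Gamma_g=\{(d,j):d\in D,\ j<g(d)\}$. Fix $B\ge1$ such that $D\subseteq[B]$, and
let $f\ge0$ be approximable. An \emph{$n$-approximant} of~$f$ is a function $g/W$, where $W\in\MN_{>0}$,
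$g\colon D\to\MN$ is definable, and $\abs{f-g/W}\le1/nB$. Its \emph{value} is $\#(\Gamma_g,n)/W$.

Let $g/W$ be an $n$-approximant of~$f$ with value~$S$, and $g'/W'$ an $n'$-approximant of $f'\ge f$ with value~$S'$. Put
$\ep=1/n+1/n'$. Then $W'g\le Wg'+\fl{\ep WW'/B}$, which gives a definable injection of $[W']\times\Gamma_g$ into
$([W]\times\Gamma_{g'})\sqcup[\fl{\ep WW'}]$. By Corollary~\ref{cor:count},
\begin{equation}\label{eq:cauchy}
S\le(1+O(\ep))(S'+\ep).
\end{equation}
Call $f$ summable if one of its approximants has value in~$\MRL$. By~\eqref{eq:cauchy} with $f'=f$, the values of
$n$-approximants then form a Cauchy net in~$\MK$ as $n\to\infty$ in~$\ML$, and we define $\sum f$ as its limit. This
does not depend on~$B$. Moreover, \eqref{eq:cauchy} shows that if $0\le f\le f'$ and $f'$ is summable, then so is~$f$,
and $\sum f\le\sum f'$.

For nonnegative functions, additivity and \ref{s:const}--\ref{s:short} follow from Corollary~\ref{cor:count}, applied
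to sufficiently fine approximants with a common denominator. Indeed, there are obvious definable bijections between
$\Gamma_{g+g'}$ and $\Gamma_g\sqcup\Gamma_{g'}$, between $\Gamma_{g(d)g'(d')}$ and $\Gamma_g\times\Gamma_{g'}$, and
between $\Gamma_g$ and $[ak]$ if $g$ is the constant~$k$ on~$[a]$. For \ref{s:short}, we map $((d,j),l)$ to
$\bigl(d,l+\sum_{j'<j}g(d,j')\bigr)$. Multiplication by a nonnegative scalar is the case of \ref{s:prod} where $D'$ is a
singleton.

A complex approximable $f$ is summable if $\abs f$ is. Its sum is defined from the positive and negative parts of its
real and imaginary parts, and linearity and \ref{s:const}--\ref{s:short} extend in the usual way. We have
$\Re(u\sum f)\le\abs u\sum\abs f$ for $u\in\MCL$. As the image of $\MCL$ is dense in $\MK(i)$, this gives the triangle
inequality.

For \ref{s:tele}, we may assume $F$ is real. Approximate it finely by $G/W$ with $G$ definable and integer-valued. By
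symmetry, assume $G(b)\ge G(a)$. Consider the closed walk $G(a),G(a+1),\dots,G(b),G(a)$. For each level~$j$, match every
step that goes from a value $\le j$ to a value $>j$ with the cyclically next step that goes back. This is a definable
bijection between $\Gamma_{(\Delta G)^+}$ and $\Gamma_{(\Delta G)^-}\sqcup[G(b)-G(a)]$, where $^\pm$ denotes the
positive and negative parts. Both claims follow by Corollary~\ref{cor:count}.

For \ref{s:tame}, we may assume $f\ge0$. One definable function on $[J]\times D$ provides $n$-approximants of all
$f(j,\cdot)$. Their values form a coded sequence by Lemma~\ref{lem:count}, and by~\eqref{eq:cauchy}, they differ from
the sums by $O((1+\sum h)/n)$.
\end{proof}

In particular, if $X\subseteq[x+1]$ and $x>0$, then $\frac1x\sum_{d\in X}1$ agrees with $\#(X,n)/x$ up to a factor
$1+O(1/n)$. The field $\MK$ is not definable, but tameness gives us a substitute for induction.

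\begin{Lem}\label{lem:ind}\leavevmode
\begin{enumerate}
\item\label{i:ind} If $a_0,\dots,a_J\in\MK$ is tame and $a_{j+1}\le a_j+b$ for all $j<J$, then $a_J\le a_0+Jb$.
\item\label{i:swap} In the situation of Theorem~\ref{thm:sums}~\ref{s:tame}, if $\abs{\sum_df(j,d)}\le b$ for all $j<J$,
then $\abs{\sum_d\sum_{j<J}f(j,d)}\le Jb$.
\end{enumerate}
\end{Lem}
\begin{proof}
\ref{i:ind}: Take a coded sequence of rationals $q_j$ within $1/n$ of~$a_j$, and a rational $b'$ within $1/n$ of~$b$.
Then $q_{j+1}\le q_j+b'+4/n$ holds in~$\MQ$. By induction, $a_J\le a_0+Jb+O((J+1)/n)$. Let $n\to\infty$.

\ref{i:swap}: Apply \ref{i:ind} to the tame sequence $a_j=\abs{\sum_d\sum_{l<j}f(l,d)}$.
\end{proof}

\subsection{Series and Chebyshev's identity}

Let $0<\eta\le1$ and $1/\eta\in\MRL$. By Lemma~\ref{lem:mvt}, $\eta m^{-1-\eta}\le(m-1)^{-\eta}-m^{-\eta}$ for $m\ge2$.
Hence telescoping gives
\begin{equation}\label{eq:tail}
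\sum_{N<m\le N'}m^{-1-\eta}\le N^{-\eta}/\eta\qquad(1\le N\le N'),
\end{equation}
and the right-hand side tends to~$0$ in~$\MK$ as $N\to\infty$ in~$\MN$. Call $f\colon\MN_{>0}\to\MC$ \emph{decaying} if
it is approximable on each bounded interval, and $\abs{f(m)}\le cm^{-1-\eta}$ for some such~$\eta$ and some $c\in\ML$.
Its partial sums then converge, and we denote their limit $\sum_mf(m)$. Theorem~\ref{thm:sums} \ref{s:lin}
and~\ref{s:tame} and Lemma~\ref{lem:ind}~\ref{i:swap} pass to the limit, with a decaying majorant~$h$.

As usual, $\Lambda(d)=\log q$ if $d>1$ is a power of a prime~$q$, and $\Lambda(d)=0$ otherwise.

\begin{Lem}\label{lem:cheb}
Let $a\colon D\to\MN_{>0}$ be definable, and $f$ approximable on~$D$. If $f\log a$ is summable, then
\[\sum_{m\in D}f(m)\log a(m)=\sum_{(m,d):\ m\in D,\ d\mid a(m)}f(m)\Lambda(d).\]
\end{Lem}
\begin{proof}
List the prime powers $d$ dividing $a(m)$. The product of the corresponding primes is $a(m)$, so the short sum of the
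values $\Lambda(d)$ telescopes to $\log a(m)$. Apply Theorem~\ref{thm:sums} \ref{s:bij} and~\ref{s:short}.
\end{proof}

\section{Quadratic reciprocity}\label{sec:qr}

For an odd prime~$p$ and $a$ prime to~$p$, the Legendre symbol $\bigl(\frac ap\bigr)$ is $1$ if $a$ is a square
modulo~$p$, and $-1$ otherwise. We extend it to fractions whose numerator and denominator are prime to~$p$.

\begin{Thm}\label{thm:qr}
$\TT$ proves that for all distinct odd primes $p$ and~$q$,
\[\leg pq\leg qp=(-1)^{\frac{p-1}2\frac{q-1}2},\qquad\leg{-1}p=(-1)^{\frac{p-1}2},\qquad\leg2p=(-1)^{\frac{p^2-1}8}.\]
More generally, it proves $\prod_v(x,y)_v=1$ for all nonzero rationals $x$ and~$y$, where $(x,y)_v$ are the Hilbert
symbols of Definition~\ref{def:hilb}.
\end{Thm}

\subsection{Nonresidues}

\begin{Lem}[Berarducci and Intrigila~\cite{bi}]\label{lem:mult}
The Legendre symbol is multiplicative.
\end{Lem}
\begin{proof}
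The only nontrivial point is that $a$, $b$, and $ab$ cannot all be nonresidues. If they were, the $2(p-1)$ numbers
$cx^2$ with $c\in\{1,a,b,ab\}$ and $1\le x\le(p-1)/2$ would be distinct and nonzero modulo~$p$, contradicting
Theorem~\ref{thm:wphp}.
\end{proof}

The following is the lemma of Gauss~\cite[Art.~129]{gauss} discussed in the Introduction, with a weaker bound on~$q$.

\begin{Lem}\label{lem:gauss}
If $p\equiv1\pmod8$ is prime, there is an odd prime $q<p$ such that $\bigl(\frac pq\bigr)=-1$.
\end{Lem}
\begin{proof}
For standard~$p$, this is a true bounded sentence. Let $p=2N+1$ be a nonstandard counterexample. Then $p$ is a square
modulo $8$ and modulo every odd prime below~$p$. By the usual Hensel lifting, which is an induction on the exponent, $p$
has a square root modulo every prime power $d\le2N$. Let $b_d$ be the least one. It is prime to~$d$.

Given a prime power $d\ge3$ and $l\ge1$ such that $dl\le2N$, let $u(d,l)$ be the $l$th integer $u\ge-N$ satisfying
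$u\equiv b_d\pmod d$. Then $u(d,l)<-N+dl\le N$ and $u(d,l)\ne0$. We cannot have $u(d,l)=-u(d,l')$, as this would give
$d\mid2b_d$, hence $d\mid2$. Thus $(d,l)\mapsto(\abs{u(d,l)},d)$ is a definable injection into
\[\{(u,d):1\le u\le N,\ d\mid u^2-p\}.\]
Using Lemma~\ref{lem:cheb} twice, and treating the $N$ pairs with $d=2$ separately, we obtain
\begin{align*}
\frac1N\sum_{m=1}^{2N}\log m=\frac1N\sum_{dl\le2N}\Lambda(d)
&\le\log2+\frac1N\sum_{u=1}^N\log\abs{u^2-p}\\
&\le\log2+\frac{\sqrt p\log p}N+\frac2N\sum_{u=1}^N\log u.
\end{align*}
The last step uses $\abs{u^2-p}\le u^2$ for $u^2>p$, and $\abs{u^2-p}\le p$ otherwise. On the other hand,
$2u(2u-1)\ge3u^2$ for $u\ge2$, hence
\[\frac1N\sum_{m=1}^{2N}\log m=\frac1N\sum_{u=1}^N\log\bigl(2u(2u-1)\bigr)
\ge\log3-\frac{\log(3/2)}N+\frac2N\sum_{u=1}^N\log u.\]
Both estimates hold in the field~$\MK$, so we may cancel the common sum. This leaves
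\[\log\frac32\le\frac{\sqrt p\log p+\log(3/2)}N,\]
which is absurd, as the right-hand side is smaller than every positive standard rational.
\end{proof}

\subsection{The product formula}

We take the familiar formulas for Hilbert symbols (see~\cite[Ch.~III]{serre}) as their definition.

\begin{Def}\label{def:hilb}
Let $x,y\in\MQ_{\ne0}$. We put $(x,y)_\infty=-1$ if $x,y<0$, and $(x,y)_\infty=1$ otherwise. For a prime~$q$, write
$x=q^\alpha u$ and $y=q^\beta w$, where the fractions $u,w$ have numerators and denominators prime to~$q$. Then
\[(x,y)_q=\leg{-1}q^{\alpha\beta}\leg uq^\beta\leg wq^\alpha\quad(q\ne2),\qquad
(x,y)_2=(-1)^{\kappa(u)\kappa(w)+\alpha\omega(w)+\beta\omega(u)},\]
where $\kappa(u)=(u-1)/2$ and $\omega(u)=(u^2-1)/8$ are taken modulo~$2$. Let $\p{x,y}=\prod_v(x,y)_v$, where $v$ runs
over $\infty$ and all primes.
\end{Def}

Only $\infty$, $2$, and primes dividing the numerators or denominators of $x,y$ contribute, so the product is short, and
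$\p{x,y}$ is a definable function. All these symbols are symmetric. They are multiplicative in each argument, by
Lemma~\ref{lem:mult} and since $\kappa$ and $\omega$ are homomorphisms on the odd residues modulo~$8$.

\begin{Lem}\label{lem:stein}
$\p{x,-x}=1$ for $x\ne0$, and $\p{x,1-x}=1$ for $x\ne0,1$.
\end{Lem}
\begin{proof}
We check this for each~$v$. The first identity is immediate from the definition, and so is the second one for
$v=\infty$. Let $v=q$ be prime. Since $1-x=-x(1-x^{-1})$, the first identity gives $(x,1-x)_q=(x^{-1},1-x^{-1})_q$. Thus
we may assume that $x$, and hence $y=1-x$, has nonnegative $q$-adic valuation. If both valuations are~$0$, then $q$ is
odd and the symbol is~$1$. Otherwise, we may assume by symmetry that $x=q^\alpha u$ with $\alpha>0$, and
$y\equiv1\pmod q$. This settles the case of odd~$q$.

For $q=2$, we need $\kappa(u)\kappa(y)+\alpha\omega(y)$ to be even. If $\alpha\ge3$, then $\kappa(y)=\omega(y)=0$. If
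$\alpha=2$, then $\kappa(y)=0$. If $\alpha=1$, then either $u\equiv1\pmod4$ and $y\equiv7\pmod8$, so that
$\kappa(u)=\omega(y)=0$, or $u\equiv3\pmod4$ and $y\equiv3\pmod8$, so that $\kappa(u)=\kappa(y)=\omega(y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qr}]
The three displayed identities say that $\p{p,q}=\p{-1,p}=\p{2,p}=1$. It is thus enough to prove $\p{a,b}=1$ for all
nonzero integers $a,b$. We follow Tate's argument~\cite[\S11]{milnor}.

Assume for contradiction that $p$ is the least number such that $\p{a,b}=-1$ for some $0<\abs a,\abs b\le p$. Direct
calculation gives $\p{-1,-1}=\p{-1,2}=\p{2,2}=1$, so $p>2$. By multiplicativity, $p$ is prime. For $0<\abs a<p$, put
\[\chi(a)=\p{a,p}.\]
Since $\p{p,p}=\p{-1,p}$ by Lemma~\ref{lem:stein}, multiplicativity and the choice of~$p$ imply that $\chi$ takes the
value~$-1$.

Let $0<\abs a,\abs b,\abs c<p$ and $ab\equiv c\pmod p$. We claim that $\chi(a)\chi(b)=\chi(c)$. This is clear if $ab=c$.
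Otherwise, $ab=c+kp$ with $0<\abs k<p$, and Lemma~\ref{lem:stein} gives
\[1=\Bigl\langle\frac c{ab},\frac{kp}{ab}\Bigr\rangle=\p{abc,abk}\,\chi(a)\chi(b)\chi(c).\]
Here $\p{abc,abk}=1$ by multiplicativity and the minimality of~$p$, which proves the claim.

Thus $\chi$ induces a nontrivial homomorphism from the nonzero residues modulo~$p$ to $\{\pm1\}$. It is trivial on
squares, so by Lemma~\ref{lem:mult}, $\chi(a)=\bigl(\frac ap\bigr)=(a,p)_p$. Cancelling this factor,
\[\prod_{v\ne p}(a,p)_v=1\qquad(0<\abs a<p).\]
For $a=-1$ and $a=2$, this says $\kappa(p)=\omega(p)=0$, that is, $p\equiv1\pmod8$. For an odd prime $a=q<p$, it then
says $\bigl(\frac pq\bigr)=1$. This contradicts Lemma~\ref{lem:gauss}.
\end{proof}

\begin{Cor}
$\TT$ proves that every prime $p\equiv1\pmod4$ is a sum of two squares.
\end{Cor}
\begin{proof}
We use Euler's descent. As $-1$ is a square modulo~$p$, there is a least $0<k<p$ such that $kp=u^2+v^2$ for some $u,v$.
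If $k>1$, choose $u'\equiv u$ and $v'\equiv v\pmod k$ of absolute value at most $k/2$. Then $u'^2+v'^2=kk'$ with $k'<k$,
and $k'>0$ since $k\nmid p$. But $k'p$ is the sum of the squares of the integers $(uu'+vv')/k$ and $(uv'-vu')/k$, a
contradiction.
\end{proof}

\begin{Rem}\label{rem:s12}
The first supplementary law implies that every $n\equiv1\pmod4$, $n>1$, has a nontrivial factor or a square root
of~$-1$ modulo~$n$. If $\mathsf{S^1_2}$ proved this, Buss's witnessing theorem~\cite{buss} would give a polynomial-time
algorithm that finds one or the other. It would factor every product of two primes congruent to~$3$ modulo~$4$. See
\cite{ej:fact} for more on this search problem.
\end{Rem}

\section{The prime number theorem}\label{sec:pnt}

Let $P_x$ be the set of primes $p\le x$. For standard $A\ge1$, put
\[\li_A(x)=\sum_{j=1}^A\frac{(j-1)!\,x}{(\log x)^j}.\]

\begin{Thm}\label{thm:pnt}
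For every standard $A\ge1$, there is a standard~$c$ such that $\TT$ proves: for all $x\ge2$ and all logarithmic
$n\ge\dlh x^A$,
\[\bigl|\#(P_x,n)-\li_A(x)\bigr|\le\frac{cx}{(\log x)^{A+1}}.\]
\end{Thm}

To read this as a sentence of arithmetic, replace $\log x$ with its rational approximation within $2^{-\dlh x}$; this
affects only~$c$. By Lemma~\ref{lem:count}, the theorem provides definable injections that witness the upper and lower
bounds on the size of~$P_x$. It also has a consequence that does not mention counting at all.

\begin{Cor}\label{cor:gaps}
For every standard $A\ge1$, there is a standard~$x_0$ such that $\TT$ proves: for all $x\ge x_0$, there is a prime $p$
with $x<p\le x+x/\dlh x^A$.
\end{Cor}

Both are proved at the end of this section.

\subsection{The zeta function}

Call $s=\sigma+it$ \emph{admissible} if $1<\sigma\le2$ and $t,1/(\sigma-1)\in\MRL$. For admissible~$s$ and standard
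$k\ge0$, we define
\[Z_k(s)=\sum_m(\log m)^km^{-s},\qquad D_k(s)=\sum_m\Lambda(m)(\log m)^km^{-s},\qquad\zeta(s)=Z_0(s).\]
The summands are decaying, so these are elements of~$\MK(i)$. Up to sign, they play the role of the derivatives of
$\zeta$ and $\zeta'/\zeta$.

\begin{Lem}\label{lem:pole}
For standard $k\ge0$ and $0<\ep<1$, we have $Z_k(s)=k!/(s-1)^{k+1}+O(\abs s^\ep)$.
\end{Lem}
\begin{proof}
Put $w=s-1$ and
\[\fii(v)=v^{-w}\sum_{j\le k}\frac{k!}{j!}\frac{(\log v)^j}{w^{k+1-j}}.\]
Then $\fii(1)=k!/w^{k+1}$, $\fii'(v)=-(\log v)^kv^{-s}$, and $\fii(N)\to0$ in $\MK(i)$ as $N\to\infty$. On $[m,m+1]$, we
have $\fii'=O((1+\log m)^k/m)$ and $\fii''=O(\abs s(1+\log m)^k/m^2)$. Lemma~\ref{lem:mvt} gives
\[\fii(m)-\fii(m+1)-(\log m)^km^{-s}=O\Bigl((1+\log m)^k\min\Bigl\{\frac1m,\frac{\abs s}{m^2}\Bigr\}\Bigr)
=O\bigl(\abs s^\ep m^{-1-\ep/2}\bigr).\]
Sum over $m<N$ using Theorem~\ref{thm:sums}~\ref{s:tele} and~\eqref{eq:tail}, and let $N\to\infty$.
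\end{proof}

\begin{Lem}\label{lem:conv}
$Z_{k+1}(s)=\sum_{j\le k}\binom kjD_j(s)Z_{k-j}(s)$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:cheb},
\[\sum_{m\le N}(\log m)^{k+1}m^{-s}=\sum_{dl\le N}\Lambda(d)(\log d+\log l)^kd^{-s}l^{-s}.\]
Expand the $k$th power, and extend the summation to all $d,l\le N$, so that each of the resulting sums factors by
Theorem~\ref{thm:sums}~\ref{s:prod}. The added pairs have $d>\sqrt N$ or $l>\sqrt N$, hence their contribution tends
to~$0$ as $N\to\infty$ by~\eqref{eq:tail}.
\end{proof}

We have no Euler product, but Lemma~\ref{lem:conv} is enough to recover Mertens's inequality up to a constant.

\begin{Lem}\label{lem:mertens}
If $\sigma+it$ is admissible, then $\zeta(\sigma)^3\abs{\zeta(\sigma+it)}^4\abs{\zeta(\sigma+2it)}\ge4^{-5}$.
\end{Lem}
\begin{proof}
For $\tau\in[\sigma,2]$, put $Q(\tau)=\zeta(\tau)^6\abs{\zeta(\tau+it)}^8\abs{\zeta(\tau+2it)}^2$. This is a polynomial
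in values of~$\zeta$ and their conjugates. Let $0\le h\le2-\tau$ and $\Re s=\tau$. Since $\abs{e^{-y}-1+y}\le y^2$ for
$y\ge0$, and $Z_1=D_0\zeta$ by Lemma~\ref{lem:conv},
\[\bigl|\zeta(s+h)-\zeta(s)(1-hD_0(s))\bigr|\le h^2Z_2(\sigma).\]
Also, $\abs{\zeta(s)}\le\zeta(\sigma)$ and $\abs{D_0(s)}\le Z_1(\sigma)$. Multiplying out, we find $B\in\ML$, independent
of $\tau$ and~$h$, such that
\[Q(\tau+h)\le Q(\tau)-2hQ(\tau)\bigl(3D_0(\tau)+4\Re D_0(\tau+it)+\Re D_0(\tau+2it)\bigr)+Bh^2.\]
The expression in parentheses equals $2\sum_m\Lambda(m)m^{-\tau}(1+\Re m^{it})^2\ge0$. Hence
$Q(\tau+h)\le Q(\tau)+Bh^2$.

For $J\in\ML_{>0}$ and $h=(2-\sigma)/J$, the sequence $Q(\sigma+jh)$, $j\le J$, is tame. Thus
$Q(2)\le Q(\sigma)+B/J$ by Lemma~\ref{lem:ind}, and letting $J\to\infty$, $Q(2)\le Q(\sigma)$. Finally,
$\sum_{m\ge2}m^{-2}\le\frac34$ by~\eqref{eq:tail}, so $\zeta(2)\ge1$, and $\abs{\zeta(s)}\ge\frac14$ when $\Re s=2$.
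Therefore $Q(\sigma)\ge4^{-10}$.
\end{proof}

The next estimate is the main result of this subsection. Each of $D_k(s)$ and $Z_k(s)$ may be of order $\ell^{k+1}$, so
it saves an arbitrarily large power of~$\ell$ when $k$ is large.

\begin{Lem}\label{lem:main}
Let $k\ge0$ and $C\ge1$ be standard, and let $\ell\in\MRL$ exceed all standard numbers. If $s=1+1/\ell+it$ with
$\abs t\le\ell^C$, then
\[D_k(s)-Z_k(s)=O\bigl(\ell^{4(k+1)/5}\bigr).\]
\end{Lem}
\begin{proof}
Put $\sigma=\Re s$, $w=s-1$, and $y=\ell^{1/100}$. Consider the following formal power series over~$\MK(i)$, indexed by
standard~$j$:
\[Z=\sum_jZ_j(s)\frac{z^j}{j!},\qquad D=\sum_jD_j(s)\frac{z^j}{j!},\qquad R=Z-\frac1{w-z},\qquad H=(w-z)Z.\]
Lemma~\ref{lem:conv} says that $Z'=DZ$. Hence
\[H'=\Bigl(D-\frac1{w-z}\Bigr)H,\qquad H=1+(w-z)R.\]
By Lemma~\ref{lem:pole} with $\ep=1/100C$, each coefficient of~$R$ is $O(y)$, so each coefficient of~$H$ is
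$O((1+\abs w)y)$. The constant coefficient of~$H$ is $H_0=w\zeta(s)=1+O(\abs wy)$.

We claim that $H_0\ne0$, and each coefficient of $H/H_0$ is $O(\ell^{4/5})$. If $\abs w\le y^{-2}$, this is clear, as
$\abs{H_0}\ge\frac12$. Otherwise, $\abs t\ge\frac12y^{-2}$. Lemma~\ref{lem:pole} then gives $\zeta(\sigma+2it)=O(y^2)$
and $\zeta(\sigma)=O(\ell)$, so by Lemma~\ref{lem:mertens}, $\zeta(s)\ne0$ and $1/\zeta(s)=O(\ell^{3/4}y^{1/2})$. Since
$(1+\abs w)/\abs w=O(y^2)$, the coefficients of $H/H_0$ are $O(\ell^{3/4}y^{7/2})=O(\ell^{4/5})$.

Now $D-Z=H'/H-R$. The coefficient of $z^k$ in $H'/H$ is a standard polynomial of degree at most $k+1$ in the
coefficients of $H/H_0$, and the result follows.
\end{proof}

\subsection{Trigonometric approximation}

In place of a contour integral, we use interpolation by the Fej\'er kernel, which needs only short sums.

\begin{Lem}\label{lem:fejer}
Let $T\in\MRL$, $T,\lambda\ge1$, and $J\in\ML_{>0}$. Let $g\colon\MR\to[0,1]$ be a $\lambda$-Lipschitz function
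vanishing outside $(0,T)$, such that $m\mapsto g(mT/J)$ is approximable on~$[J]$. There is an approximable sequence of
coefficients $\abs{c_j}\le1$ such that
\[G(u)=\sum_{\abs j<J}c_je^{2\pi iju/T}\]
takes values in $[0,1]$ for $u\in\MR$, and $G(u)-g(u)=O(\lambda TJ^{-1/3})$ for $0\le u\le T$.
\end{Lem}
\begin{proof}
Put
\[F(y)=\Bigl|\frac1J\sum_{j<J}e^{2\pi ijy}\Bigr|^2=\sum_{\abs j<J}\frac{J-\abs j}{J^2}e^{2\pi ijy},\qquad
G(u)=\sum_{m<J}g\Bigl(\frac{mT}J\Bigr)F\Bigl(\frac uT-\frac mJ\Bigr).\]
Then $G$ has the required form. Summing geometric progressions gives $\sum_{m<J}F(y-m/J)=1$, so $0\le G\le1$. It also
gives $F(y)=O((J\rho)^{-2})$ by~\eqref{eq:chord}, where $\rho>0$ is the distance of~$y$ from~$\MZ$.

Let $0\le u\le T$, $m<J$, and $y=u/T-m/J$. If $y$ is within $J^{-1/3}$ of an integer, then
$\abs{g(mT/J)-g(u)}\le\lambda TJ^{-1/3}$, because $g(0)=g(T)=0$. Otherwise, $F(y)=O(J^{-4/3})$. In either case,
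\[\abs{g(mT/J)-g(u)}\,F(y)\le\lambda TJ^{-1/3}F(y)+O(J^{-4/3}).\]
Summing over $m<J$ gives the result.
\end{proof}

\subsection{Counting primes}

\begin{proof}[Proof of Theorem~\ref{thm:pnt}]
By compactness, it suffices to show that for any given $x$ and~$n$ in~$\sM$, the inequality holds with some
standard~$c$. This is trivial for standard~$x$, so let $x$ be nonstandard. Put $B=A+1$ and
\[\ell=\log x,\qquad\delta=\ell^{-B},\qquad\sigma=1+1/\ell,\qquad T=\ell^2,\qquad k=35B+49.\]
Choose $J\in\ML$ such that $\ell^{6B+9}\le J\le2\ell^{6B+9}$. Let $\beta$ be the continuous function that is $1$ on
$[\ell/2,\ell]$, vanishes outside $(\ell/3,\ell+\delta)$, and is linear on the two remaining intervals. We first show
\begin{equation}\label{eq:smooth}
S:=\frac1x\sum_{m\ge2}\frac{\Lambda(m)-1}{\log m}\,\beta(\log m)=O(\delta).
\end{equation}

On $[\ell/3,\ell+\delta]$, the function $\ell^ku^{-k-1}e^{\sigma u-\ell}$ and its derivative are $O(1)$. Hence for a
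suitable standard~$c_0$,
\[g(u)=c_0^{-1}\beta(u)\,\ell^ku^{-k-1}e^{\sigma u-\ell},\]
extended by~$0$ outside this interval, takes values in $[0,1]$ and is $O(1/\delta)$-Lipschitz. We have
\[S=c_0\ell^{-k}\sum_m(\Lambda(m)-1)(\log m)^km^{-\sigma}g(\log m).\]
Let $G$ be given by Lemma~\ref{lem:fejer}, and let $S'$ be the same expression with $G$ in place of~$g$. For
$\log m\le T$, we have $G(\log m)-g(\log m)=O(\ell^{-B-1})$. For $\log m>T$, the difference is at most
$1\le e^{-\ell/2}m^{1/2\ell}$. Thus, writing $\sigma'=1+1/2\ell$,
\[S-S'=O\Bigl(\ell^{-k-B-1}\bigl(D_k(\sigma)+Z_k(\sigma)\bigr)
+\ell^{-k}e^{-\ell/2}\bigl(D_k(\sigma')+Z_k(\sigma')\bigr)\Bigr).\]
All four values of $D_k$ and $Z_k$ here are $O(\ell^{k+1})$ by Lemmas \ref{lem:pole} and~\ref{lem:main}, so
$S-S'=O(\delta)$. Next, the $j$th term of~$G$ contributes
\[c_0\ell^{-k}c_j\bigl(D_k(s_j)-Z_k(s_j)\bigr),\qquad s_j=\sigma-2\pi ij/T,\]
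to~$S'$. By Lemma~\ref{lem:main} with $C=6B+9$, and Lemma~\ref{lem:ind}~\ref{i:swap},
\[S'=O\bigl(J\ell^{-k}\ell^{4(k+1)/5}\bigr)=O(\ell^{-B}).\]
This proves~\eqref{eq:smooth}.

We now remove the smoothing. The quotients $(\Lambda(m)-1)/\log m$ are $O(1)$, and $\beta(\log m)$ differs from the
characteristic function of $m\le x$ only if $m\le\sqrt x$ or $x<m\le xe^\delta$. These two intervals have length
$O(\delta x)$. Furthermore, $\Lambda(m)/\log m$ differs from the characteristic function of the primes only on proper
prime powers, and those below $x+1$ inject definably into $[\fl{\sqrt x}+1]\times[\dlh x]$. Hence
\[\frac1x\sum_{p\in P_x}1=\frac1x\sum_{2\le m\le x}\frac1{\log m}+O(\delta).\]
Since $\li_A'(v)=1/\log v-A!/(\log v)^{A+1}$, Lemma~\ref{lem:mvt} gives $\li_A(m+1)-\li_A(m)=1/\log m+O(\delta)$ for
$\sqrt x\le m\le x$. Telescoping, and estimating the terms with $m<\sqrt x$ trivially, we obtain
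\[\frac1x\sum_{p\in P_x}1=\frac{\li_A(x)}x+O(\delta).\]
The left-hand side is thus $O(1/\ell)$. It agrees with $\#(P_x,n)/x$ up to a factor $1+O(1/n)$, where $n\ge\ell^A$.
Therefore $(\#(P_x,n)-\li_A(x))/x=O(\delta)$ holds in~$\MK$. As $1/\delta\in\MRL$, it also holds in~$\MR$, with the
implied constant increased by~$1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
By compactness, it suffices to consider a nonstandard~$x$. Let $\ell=\log x$ and $y=x+\fl{x/\dlh x^A}$. By
Lemma~\ref{lem:mvt}, $\li_{A+1}(y)-\li_{A+1}(x)\ge(y-x)/2\ell$, which is at least a positive standard multiple of
$x/\ell^{A+1}$. If $P_x=P_y$, Theorem~\ref{thm:pnt} for $A+1$ shows that this difference is $O(x/\ell^{A+2})$, a
contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have seen that $\TT$ proves quadratic reciprocity and the prime number theorem, although it is not known to count
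exactly, or even modulo~$2$. In both cases, it was enough to evaluate sums of elementary functions with
inverse-polylogarithmic relative precision. We have made no attempt to find the least level of Buss's hierarchy that
suffices.

Our proof of reciprocity avoids Euler's criterion, and it tells us nothing about the order of the multiplicative group
modulo~$p$. The following problem, studied in~\cite{ej:abel}, therefore remains open. A polynomial version of the same
statement is among the axioms used by Jalali and Je\v zil~\cite{jj} to verify the AKS primality test.

\begin{Que}
Does $\TT$ prove Fermat's little theorem?
\end{Que}

It is also natural to ask about primes in arithmetic progressions. For a large modulus~$m$, the usual orthogonality
argument with Dirichlet characters needs precision about $1/m$, which our sums do not have.

\begin{Que}
Does $\TT$ prove that for all coprime $a$ and $m>0$, there is a prime $p\equiv a\pmod m$?
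\end{Que}

Finally, the unboundedness of primes and the four-square theorem are provable in $\idz$ with the weak pigeonhole
principle for $\Delta_0$ functions \cite{pww,bi}. Lemma~\ref{lem:gauss} compares quantities whose ratio is
$1+\Theta(1/\log p)$, and we used $\mathsf{\Omega_1}$ to amplify this gap. We do not know whether quadratic reciprocity
is provable in that weaker theory.

\end{document}
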